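\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}

\title{\sc A Short Proof of the Exit Time Bound\\ for a One-Dimensional Solid on Solid Interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a one-dimensional solid-on-solid interface with free endpoints, unbounded gradients and exponentially decaying long range potentials. Posta proved that at low temperature the interface, started in the central part of a box of side $L$, comes close to the top or the bottom in a time of order $L^3$. We give a short and self-contained proof, with explicit constants and a purely exponential tail. It consists in lifting the interface out of the region one height at a time. No spectral gap estimate, coupling or cluster expansion is needed.
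\end{abstract}

\section{Introduction}

At low temperature, the Glauber dynamics of the two-dimensional Ising model with free boundary conditions passes from one phase to the other by creating an interface and moving it across the box (see \cite{M}). The solid-on-solid (SOS) approximation isolates the second stage. The interface becomes the graph of a function $\phi\in\Z^L$, and the two bulk phases survive only through a weak interaction of unbounded range, of the kind considered in \cite{DKS}. The heights evolve by reversible jumps of size one.

For this model Posta \cite[Theorem 2.1]{P} proved that an interface started in the center of a box of side $L$ comes close to the top or the bottom in a time of order $L^3$. His proof introduces an auxiliary process which does not feel these two walls, and bounds its spectral gap by the martingale method of \cite{LY}. A coupling transfers the result to the original process, and the initial distribution is controlled by an equilibrium estimate for which he refers to \cite{DKS}. We know of no other proof. The later results of \cite{MS,CMT} concern the nearest neighbor model with fixed endpoints, and rely on monotonicity, which is not assumed here.

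Our starting point is that leaving a region does not require relaxing to equilibrium. It is enough that every configuration has a cheap way out, and there is an obvious one: raise $\phi_1$ by one, then $\phi_2$, and so on up to $\phi_L$, and repeat. At each moment the interface is a vertical translate of the initial one with at most one gradient changed by one. Hence the energy never rises by more than a constant, however rough the interface is. These paths have at most $L^2$ steps, and each step is shared by at most $L$ of them. This gives the time scale $L^3$ directly for the original process. The same energy bound also controls the initial distribution, by a Peierls type argument.

The use of paths to bound eigenvalues goes back to \cite{JS,DS}. For its version with Dirichlet boundary conditions see \cite[Section 4.2]{DM} and \cite[Section 5]{Mo}. From \cite{P} we take the use of the killed semigroup (attributed there to \cite{ST}), the comparison with the interaction in an infinite strip, and the observation that a vertical shift changes the sites attached to the interface in at most two places per column. What is new is the application of the lifting paths to the killed process, which replaces Sections 4 and 5 of \cite{P}, and the elementary treatment of the initial distribution. The spectral gap bound of \cite{P} is neither used nor recovered, and everything we need is proved below.

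\section{Notation and Results}

A configuration is an element $\phi=(\phi_1,\dots,\phi_L)$ of $\Omega_L\equiv\Z^L$. We write $\delta_1,\dots,\delta_L$ for the coordinate vectors and set
\[
 H(\phi)\equiv\sum_{k=1}^{L-1}|\phi_{k+1}-\phi_k|.
\]
The \emph{contour} $\Gamma(\phi)\subset\mathbb R^2$ is the union of the segments $[i-1,i]\times\{\phi_i\}$, $1\le i\le L$, and of the segments joining $(i,\phi_i)$ to $(i,\phi_{i+1})$, $1\le i<L$. The points of $(\Z^2)^*\equiv(\frac12,\frac12)+\Z^2$ are called \emph{sites}. Let $\Delta(\phi)$ be the set of sites at Euclidean distance $1/2$ or $1/\sqrt2$ from $\Gamma(\phi)$. For $0<M\le+\infty$ put
\begin{equation}\label{V}
 V^M\equiv\bigl\{(x,y)\in(\Z^2)^*:\ -\tfrac12\le x\le L+\tfrac12,\ |y|\le M+\tfrac12\bigr\}
\end{equation}
and
\[
 W^M(\phi)\equiv\sum_{\Lambda\subset V^M,\ \Lambda\cap\Delta(\phi)\ne\emptyset}\Phi(\beta,\Lambda).
\]
Here and below $\Lambda$ ranges over finite connected sets of sites. The \emph{potential} $\Phi(\beta,\cdot)$ is invariant under translations by $\Z^2$. Moreover, for all large $\beta$, every site $p$ and every integer $d\ge0$,
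\begin{equation}\label{decay}
 \sum_{\Lambda\ni p,\ \diam\Lambda\ge d}|\Phi(\beta,\Lambda)|\le e^{-m(\beta)d},
\end{equation}
where $m(\beta)\to+\infty$ as $\beta\to+\infty$.

The \emph{Gibbs measure} in the box of side $L$ is
\[
 \mu(\phi)\equiv Z^{-1}\,\one(\|\phi\|_\infty\le L/2)\,e^{-\beta H(\phi)-W^{L/2}(\phi)},
\]
where $Z$ is the normalizing constant. The dynamics is the Markov chain on the finite support of $\mu$ with generator
\[
 (Gf)(\phi)\equiv\sum_{k=1}^L\ \sum_{\psi=\phi\pm\delta_k}
 \Bigl(\frac{\mu(\psi)}{\mu(\phi)}\Bigr)^{1/2}\,[f(\psi)-f(\phi)].
\]
It is reversible with respect to $\mu$, and $\PP_\phi$ denotes its law when it starts from $\phi$. We can now state the result.

\begin{theorem}\label{main}
Fix $\alpha\in(0,1/4)$ and $\eps\in(0,1/100)$. Let
\[
 A\equiv\{\phi:\|\phi\|_\infty\le(1-\eps)L/2\},\qquad
 B\equiv\{\phi:\|\phi\|_\infty\le\alpha L\},
\]
and let $\tau$ be the first exit time from $A$. There is $\bar\beta>0$ such that for all $\beta>\bar\beta$, $t\ge0$ and $L\ge4/\eps$,
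\begin{equation}\label{strong}
 \int d\mu(\phi|B)\,\PP_\phi(\tau>t)\le 4\alpha^{-1/2}\exp\Bigl(-e^{-\beta-8}\,\frac{t}{L^3}\Bigr).
\end{equation}
Consequently, for all $\beta>\bar\beta$, $t\ge0$ and $L\ge1$,
\begin{equation}\label{posta}
 \int d\mu(\phi|B)\,\PP_\phi(\tau>t)\le
 \alpha^{-1}K_1e^{-K_2\left(\frac t{L^3}\wedge L\right)}+\alpha^{-1}K_3e^{-K_4\eps L},
\end{equation}
with $K_1=4$, $K_2=e^{-\beta-8}$, $K_3=e^4$ and $K_4=1$.
\end{theorem}

Inequality \eqref{posta} is Theorem 2.1 of \cite{P}. As in that statement, $\bar\beta$ is chosen after $\alpha$ and $\eps$; it is given by \eqref{standing} below. The constants $K_i$ depend on neither. Inequality \eqref{strong} shows that the truncation at $t=L^4$ and the additive term in \eqref{posta} are unnecessary once $\eps L\ge4$.

\begin{remark}
In two places we have written the definitions of \cite{P} in the form in which they are used there. First, the vertical side of \eqref{V} is printed in \cite{P} as $[-(M+1)/2,(M+1)/2]$. This covers only half of the allowed heights, while the proof of \cite[Lemma 4.1]{P} needs $V^M$ to reach the walls. Second, \eqref{decay} is printed for $d>0$. The case $d=0$ makes explicit a bound on one-point sets. Without such a bound the partition function for $M=+\infty$, on which \cite{P} relies, need not be finite.
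\end{remark}

\section{Proof of Main Result}

In this section we deduce Theorem~\ref{main} from two estimates, one on the dynamics and one on the equilibrium measure. Choose $\bar\beta$ so that every $\beta>\bar\beta$ satisfies \eqref{decay} and
\begin{equation}\label{standing}
 m\equiv m(\beta)\ge 8/\eps,\qquad \beta\ge6+\log(16/\alpha).
\end{equation}
If $\eps L<4$, the last term of \eqref{posta} exceeds $1$ and there is nothing to prove. If $\eps L\ge4$, then \eqref{posta} follows from \eqref{strong}. So \emph{in the rest of the paper we assume $\beta>\bar\beta$ and $\eps L\ge4$}. We write
\[
 R\equiv(1-\eps)L/2,\qquad\text{so that}\qquad \alpha L\le R\le L/2-2 .
\]
In particular $B\subset A$. The Dirichlet form of $G$ is
\begin{equation}\label{form}
 \cG(f,f)\equiv-\langle f,Gf\rangle_{L^2(\mu)}
 =\sum_{\psi\in\Omega_L}\sum_{k=1}^L\sqrt{\mu(\psi)\mu(\psi+\delta_k)}\,[f(\psi+\delta_k)-f(\psi)]^2 .
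\end{equation}

\begin{proposition}\label{eigen}
If $f$ vanishes outside $A$, then $\|f\|_{L^2(\mu)}^2\le e^{\beta+8}L^3\,\cG(f,f)$.
\end{proposition}

\begin{proposition}\label{mass}
We have $\mu(A)\le 2e^2\alpha^{-1}\mu(B)$.
\end{proposition}

The first proposition is proved in Section~5 and the second in the appendix. Both rest on the energy estimates of Section~4.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G_A$ be the restriction of the matrix $G$ to $A\times A$. It generates the chain killed on leaving $A$, so $\PP_\phi(\tau>t)=(e^{tG_A}\one_A)(\phi)$ for $\phi\in A$. It is symmetric in $L^2(A,\mu)$, and $-\langle f,G_Af\rangle=\cG(f,f)$ when $f$ is extended by zero outside $A$. By Proposition~\ref{eigen}, all eigenvalues of $-G_A$ are at least $\lambda\equiv e^{-\beta-8}L^{-3}$. The Cauchy--Schwarz inequality and Proposition~\ref{mass} now give
\[
 \int d\mu(\phi|B)\,\PP_\phi(\tau>t)
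 =\frac{\langle\one_B,e^{tG_A}\one_A\rangle_{L^2(A,\mu)}}{\mu(B)}
 \le\Bigl(\frac{\mu(A)}{\mu(B)}\Bigr)^{1/2}e^{-\lambda t}
 \le4\alpha^{-1/2}e^{-\lambda t}.\qedhere
\]
\end{proof}

\section{The Energy Estimates}

Here we show that raising an initial block of heights by one has a bounded cost, and that the walls have a bounded effect. Define
\[
 \chi_0\equiv0,\qquad\chi_k\equiv\delta_1+\dots+\delta_k,\qquad
 w(\phi)\equiv e^{-\beta H(\phi)-W^\infty(\phi)}.
\]
The sum defining $W^\infty(\phi)$ converges absolutely by \eqref{decay}. Since $\Phi$ is translation invariant, so is $w$:
\begin{equation}\label{invariance}
 w(\phi+j\chi_L)=w(\phi)\qquad(j\in\Z).
\end{equation}

For $0\le i\le L+1$, call \emph{column $i$} the set of sites with abscissa $i-\frac12$. These columns make up $V^\infty$. A site belongs to $\Delta(\phi)$ exactly when the closed unit square centered at it meets $\Gamma(\phi)$. Therefore
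\begin{equation}\label{columns}
 \Delta(\phi)=\bigl\{(i-\tfrac12,y)\in V^\infty:\ a_i(\phi)-\tfrac12\le y\le b_i(\phi)+\tfrac12\bigr\},
\end{equation}
where $a_i(\phi)$ and $b_i(\phi)$ are the minimum and the maximum of the heights $\phi_j$ with $1\le j\le L$ and $|j-i|\le1$.

\begin{lemma}\label{shift}
For every $\phi\in\Omega_L$ and $1\le k\le L$ we have $|W^\infty(\phi+\chi_k)-W^\infty(\phi)|\le6$.
\end{lemma}

\begin{proof}
Let $\psi=\phi+\chi_k$, and let $D$ be the symmetric difference of $\Delta(\phi)$ and $\Delta(\psi)$. In passing from $\phi$ to $\psi$, each $a_i$ and each $b_i$ increases by $0$ or $1$, and they do not change for $i\ge k+2$. By \eqref{columns}, $D$ lies in the columns $i\le k+1$ and has at most two sites in each.

In the columns $i\le k-1$, the set $\Delta(\psi)$ is $\Delta(\phi)$ translated up by one. By translation invariance, the sets $\Lambda$ contained in the union of these columns give the same total contribution to $W^\infty(\psi)$ and to $W^\infty(\phi)$.

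Any other $\Lambda\subset V^\infty$ has a site in a column of index at least $k$. It contributes to the difference only if it also contains a site of $D$. If that site is in column $i$, then $\diam\Lambda\ge(k-i)_+$. Hence, by \eqref{decay} and $e^{-m}\le1/2$,
\[
 |W^\infty(\psi)-W^\infty(\phi)|\le2\sum_{i=0}^{k+1}e^{-m(k-i)_+}\le2(1+2)=6.\qedhere
\]
\end{proof}

\begin{lemma}\label{walls}
If $\|\phi\|_\infty\le R+1$, then $e^{-1}w(\phi)\le Z\mu(\phi)\le e\,w(\phi)$.
\end{lemma}

\begin{proof}
Since $R+1\le L/2$, it suffices to show that $|W^\infty(\phi)-W^{L/2}(\phi)|\le1$. By \eqref{columns}, the sites of $\Delta(\phi)$ satisfy $|y|\le R+\frac32$. So there are at most $(L+2)(2R+4)\le(L+1)^2$ of them. A set $\Lambda$ which appears in $W^\infty(\phi)$ but not in $W^{L/2}(\phi)$ contains one of these sites, and also a site with $|y|>\frac L2+\frac12$. The vertical distance between the two is an integer larger than $\eps L/2-1\ge\eps L/4$. By \eqref{decay} and \eqref{standing},
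\[
 |W^\infty(\phi)-W^{L/2}(\phi)|\le(L+1)^2e^{-m\eps L/4}\le(L+1)^2e^{-2L}\le1.\qedhere
\]
\end{proof}

\section{Dirichlet Eigenvalue for $G$}

We now lift each configuration out of $A$ and count how many times each jump is used.

\begin{proof}[Proof of Proposition~\ref{eigen}]
Given $\phi\in A$, raise the heights by one in the cyclic order $1,\dots,L,1,\dots,L,\dots$, and stop at the first configuration outside $A$. Call this path $\gamma_\phi$. Its steps have the form $(\psi,\psi+\delta_k)$ with
\begin{equation}\label{step}
 \psi=\phi+j\chi_L+\chi_{k-1},\qquad 1\le k\le L,
\end{equation}
where $j$ is the number of completed sweeps. Since $2R<L$, we have $\phi+L\chi_L\notin A$, and so $0\le j\le L-1$. The paths have three properties.
\begin{itemize}
\item[$i)$] Each path has at most $L^2$ steps.
\item[$ii)$] A given step $(\psi,\psi+\delta_k)$ belongs to at most $L$ paths. Indeed, by \eqref{step}, the step and the value of $j$ determine $\phi$.
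\item[$iii)$] Every configuration $\xi$ on $\gamma_\phi$, including the last one, satisfies $\mu(\xi)\ge e^{-\beta-8}\mu(\phi)$. Indeed, $\xi$ is a vertical translate of some $\phi+\chi_k$, and $H(\phi+\chi_k)\le H(\phi)+1$. So \eqref{invariance} and Lemma~\ref{shift} give $w(\xi)\ge e^{-\beta-6}w(\phi)$. As $\|\xi\|_\infty\le R+1$, Lemma~\ref{walls} applies to both $\xi$ and $\phi$.
\end{itemize}
The function $f$ vanishes at the end of $\gamma_\phi$, so $-f(\phi)$ is the sum of its increments along the path. By the Cauchy--Schwarz inequality, $i)$ and $iii)$,
\[
 \mu(\phi)f(\phi)^2\le e^{\beta+8}L^2\sum_{(\psi,\psi+\delta_k)\in\gamma_\phi}
 \sqrt{\mu(\psi)\mu(\psi+\delta_k)}\,[f(\psi+\delta_k)-f(\psi)]^2 .
\]
Summing over $\phi\in A$ and using $ii)$ and \eqref{form}, we obtain $\|f\|^2_{L^2(\mu)}\le e^{\beta+8}L^3\cG(f,f)$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{mass}]
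Write $w(E)\equiv\sum_{\phi\in E}w(\phi)$ for $E\subset\Omega_L$. Every configuration is a vertical translate of exactly one element of $S\equiv\{\phi:\phi_L=0\}$. We parametrize $S$ by the gradients $\eta_k\equiv\phi_{k+1}-\phi_k$, $1\le k<L$.

If $\phi\in S$ has $\eta_k=n$, then $\phi+n\chi_k\in S$ has $\eta_k=0$, and its other gradients are those of $\phi$. Applying Lemma~\ref{shift} $|n|$ times, we get
\[
 w(\phi)\le q^{|n|}\,w(\phi+n\chi_k),\qquad q\equiv e^{6-\beta}\le\alpha/16 .
\]
Removing all the gradients in this way gives $w(\phi)\le q^{H(\phi)}w(0)$. Thus $w(S)<\infty$, and $\nu\equiv w/w(S)$ is a probability measure on $S$. For fixed $k$ and $n$ the map $\phi\mapsto\phi+n\chi_k$ is injective, so $\nu(\eta_k=n)\le q^{|n|}$. Hence
\[
 \int H\,d\nu\le L\sum_{n\in\Z}|n|\,q^{|n|}=\frac{2qL}{(1-q)^2}\le8qL\le\frac{\alpha L}2,
\]
and Markov's inequality yields $\nu(H\le\alpha L)\ge1/2$.

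Let $r\equiv\lfloor\alpha L\rfloor$. If $H(\phi)\le\alpha L$, then $\max\phi-\min\phi\le r$. So the $r+1\ge\alpha L$ vertical translates of $\phi$ whose minimum lies in $\{-r,\dots,0\}$ all belong to $B$. On the other hand, any configuration has at most $2R+1\le L$ vertical translates in $A$. By \eqref{invariance},
\[
 w(B)\ge\tfrac12\alpha L\,w(S),\qquad w(A)\le L\,w(S).
\]
Lemma~\ref{walls} now gives $\mu(A)/\mu(B)\le e^2w(A)/w(B)\le2e^2\alpha^{-1}$.
\end{proof}

\begin{remark}
An estimate of this type, such as \cite[Lemma A1.1]{P}, cannot hold with both the constant and $\bar\beta$ independent of $\alpha$. If $\Phi=0$ and $\alpha=1/(2L)$, then $B=\{0\}$ and $\{0,1\}^L\subset A$, so that $\mu(A)/\mu(B)\ge(1+e^{-\beta})^{L-1}$.
\end{remark}

\renewcommand{\refname}{B\quad References}
\end{document}
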